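\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title[Contact pairs on principal torus bundles]{Contact Pairs on Principal Torus Bundles of Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the circle act freely on a closed manifold of dimension $2h+2\geq 4$, preserving an almost complex structure. We prove that every invariant non-singular closed Pfaffian form $\eta$ belongs to a contact pair $(\alpha,\eta)$ of type $(h,0)$. Hence an even-dimensional principal torus bundle over a closed stably almost complex base carries a contact pair whenever the base fibers over the circle or the real Chern classes are linearly dependent. Bande and Hadjar had treated $2$-torus bundles over surfaces. Every even-dimensional nilmanifold is covered by our result. An obstruction given by Lefschetz numbers shows that the action cannot be omitted from the hypotheses, and that the pair cannot always be chosen torus invariant.
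\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the existence of contact pairs on closed manifolds of arbitrary even dimension. Following Bande and Hadjar \cite{BH}, two Pfaffian forms $\alpha$, $\eta$ on a manifold of dimension $2h+2k+2$ form a \textit{contact pair} (C.P.) of type $(h,k)$ when
\[
d\alpha^{h+1}=0,\qquad d\eta^{k+1}=0,\qquad
\alpha\wedge d\alpha^{h}\wedge\eta\wedge d\eta^{k}\neq0\ \text{ everywhere}.
\]
We study the type $(h,0)$. These pairs correspond to Vaisman's locally conformally symplectic structures \textit{of the first kind} (cf.\ \cite{Va}, \cite{BK2}).

It is shown in \cite{BH} that every principal $T^{2}$-bundle over a closed orientable surface carries an invariant C.P.\ of type $(1,0)$, and the possible singular sets are determined. The same paper gives C.P.'s on some nilmanifolds of dimensions $4$ and $6$, and on mapping tori of certain finite order automorphisms of circle bundles. Later constructions start from a geometric structure on the base, as does the Boothby--Wang construction of \cite{BK1}, or from special Lie algebras and special monodromies \cite{BaM}. When $\eta$ does not vanish on the fibers of a torus bundle, existence follows at once from the theorem of Borman, Eliashberg and Murphy \cite{BEM}. Locally conformally symplectic structures satisfy an existence $h$-principle (\cite{EM}, \cite{BM}), but it does not produce structures of the first kind.

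Our main result (Theorem \ref{main}) says that homotopical data suffice in the presence of a free circle action:

\smallskip
\textit{Let the circle act freely on a closed connected manifold of dimension $2h+2\geq4$, preserving a non-degenerate $2$-form $\omega$ and a non-singular closed Pfaffian form $\eta$. Then there is a \textup{C.P.} $(\alpha,\eta)$ of type $(h,0)$ such that $d\alpha+\eta\wedge\alpha$ is homotopic to $\omega$.}
\smallskip

The form $\omega$ is not assumed closed. The new case is the one where $\eta$ vanishes on the orbits, and no condition is put there on the monodromy or on the Euler class. We deduce existence theorems for principal torus bundles of any rank and dimension, and for all even-dimensional nilmanifolds. Without the action the statement is false in every dimension, because a C.P.\ forces certain Lefschetz numbers to vanish. Together, the two results decide which mapping tori of linear automorphisms of tori carry a C.P.\ of type $(h,0)$. In the last section we extend the analysis of invariant pairs in \cite{BH} to all dimensions, and find that invariance of $\alpha$ is in general too much to ask.

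The proof uses two circle actions. Away from finitely many tubes in the base, we construct a form which is Liouville on the leaves of $\eta$ and add it to a connection form. Over the tubes, $\alpha$ is pulled back from the quotient by a second circle, transverse to $\eta$. The method for constructing leafwise Liouville forms is due to Bertelson and Meigniez \cite{BM} and rests on the cobordisms of Eliashberg and Murphy \cite{EM}. What we add to it is control of the form and of its homotopy class along the tubes, which makes the gluing possible.

We do not characterize all manifolds with a C.P.\ of type $(h,0)$, and we prove no existence result for $h,k\geq1$. Manifolds, maps and forms are smooth throughout, and pull-backs by bundle projections are omitted from the notation.

\section{C.P.'s of type $(h,0)$}

From now on $h\geq1$. In a C.P.\ $(\alpha,\eta)$ of type $(h,0)$ the form $\eta$ is closed and non-singular, and $d\alpha+\eta\wedge\alpha$ is non-degenerate. The Reeb field $X_{\eta}$ satisfies $\eta(X_{\eta})=1$, and its flow preserves $\alpha$ and $\eta$ \cite[\S2]{BH}. Homotopies of non-degenerate forms are always taken through non-degenerate forms.

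\subsection{Almost contact structures}

An \textit{almost contact structure} in dimension $2h+1$ is a pair $(a,\sigma)$ of a $1$-form and a $2$-form with $a\wedge\sigma^{h}\neq0$. Up to a convex choice, only the restriction of $\sigma$ to $\ker a$ matters. The pair is \textit{contact} where $\sigma=da$. We use the same words for forms along the leaves of a foliation.

\begin{theorem}[{\cite[Theorems 1.1 and 1.6]{BEM}}]\label{BEM}
Let $A$ be a closed subset of a manifold $V$.
\begin{enumerate}
\item[(a)] An almost contact structure on $V$ which is contact near $A$ is homotopic, relative to a neighborhood of $A$, to a contact one.
\item[(b)] The same holds along the leaves of a foliation $\G$ of odd dimension at least $3$, provided the structure has an overtwisted basis in $V-A$.
\end{enumerate}
\end{theorem}

An \textit{overtwisted basis} is a finite family of disjoint embeddings $T_{i}\times\Delta\rightarrow V-A$, where $T_{i}$ is a compact manifold of dimension $\operatorname{codim}\G$ and $\Delta$ is an overtwisted contact ball. Each $\{\tau\}\times\Delta$ must be embedded in a leaf as a contact ball, and the images must meet every leaf of $\G|_{V-A}$.

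Part (a) settles the easy case of our problem.

\begin{lemma}\label{easy}
Let the circle act freely on a compact manifold $M^{2h+2}$, preserving a non-degenerate $2$-form $\omega$ and a closed Pfaffian form $\eta$ which is non-zero on the orbits. If $\partial M\neq\emptyset$, assume that $\omega=d\alpha+\eta\wedge\alpha$ near $\partial M$, with $\alpha$ pulled back from $M/S^{1}$. Then there is a \textup{C.P.} $(\alpha,\eta)$ of type $(h,0)$ on $M$, extending the given one, such that $d\alpha+\eta\wedge\alpha$ is homotopic to $\omega$ relative to a neighborhood of $\partial M$.
\end{lemma}

\begin{proof}
We can write uniquely $\omega=\sigma+\eta\wedge a$ with $a$, $\sigma$ forms on $M/S^{1}$. Since $\omega^{h+1}=(h+1)\,\eta\wedge a\wedge\sigma^{h}$, the pair $(a,\sigma)$ is almost contact. It equals $(\alpha,d\alpha)$ near the boundary, so Theorem \ref{BEM}(a) deforms it to $(\alpha,d\alpha)$ for a contact form $\alpha$ on $M/S^{1}$. On $M$ we have $\alpha\wedge d\alpha^{h}\wedge\eta\neq0$, and $d\alpha^{h+1}=0$ because $\dim M/S^{1}=2h+1$.
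\end{proof}

\subsection{The foliation of a closed form}\label{fol}

Let $B$ be a closed, connected, oriented manifold of dimension $2h+1$ with a non-singular closed Pfaffian form $\eta$. We denote by $\F$ the foliation $\ker\eta$. A $2h$-form $\mu$ is \textit{positive} on $\F$ if $\eta\wedge\mu>0$.

\begin{definition}
A \textit{tube} is an embedded copy of $D\times\R/\ell\Z$ in $B$, with coordinates $(z,t)$, in which $\eta=dt$. Here $D\subset\R^{2h}$ is a closed ball centered at $0$. The circle $\{z=0\}$ is the \textit{core}. A form is \textit{stationary} in the tube if it is invariant under the translations of $t$.
\end{definition}

Every embedded closed transversal is the core of a tube, since $T\F$ is trivial along it.

\begin{lemma}\label{trans}
Any two points of $B$ are joined by a path positively transverse to $\F$, and closed transversals generate $H_{1}(B,\Z)$.
\end{lemma}

\begin{proof}
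Let $\Phi$ be the flow of a vector field $v$ with $\eta(v)=1$; it preserves $\eta$. Let $c:[0,1]\rightarrow B$ be a path or a loop with $\ell=\int_{c}\eta>0$, and put $s(\tau)=\ell\tau-\int_{0}^{\tau}c^{\ast}\eta$. Then $\tau\mapsto\Phi_{s(\tau)}(c(\tau))$ is homotopic to $c$ with fixed end points, and pulls $\eta$ back to $\ell\,d\tau$. Since $\eta$ is not exact, any two points are joined by such a path $c$, and such loops generate $H_{1}(B,\Z)$.
\end{proof}

In particular $\F$ is taut. So the theorem of Ferry and Wasserman \cite{FW} on taut foliations applies to it (see also \cite{BM}):

\begin{theorem}\label{FW}
There is a function on $B$ whose restriction to each leaf of $\F$ is a Morse function.
\end{theorem}

The leafwise critical points of such a function form finitely many closed transversals, which we call its \textit{critical circles}.

\section{Local model near a saddle}

For $0<j<2h$ write $z=(x,y)\in\R^{j}\times\R^{2h-j}$, and set
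\[
q_{j}=-|x|^{2}+|y|^{2},\qquad
Q_{j}=\{\,|q_{j}|\leq\delta,\ |x|\,|y|\leq\delta\,\},\qquad
Z_{0}=-x\,\partial_{x}+y\,\partial_{y}.
\]
The set $Q_{j}$ is a compact contractible neighborhood of $0$, and a homothety changes $\delta>0$ at will. If $d\lambda$ is symplectic, the \textit{Liouville field} $Z$ of $\lambda$ is defined by $i(Z)d\lambda=\lambda$.

The next statement is the theorem of Eliashberg and Murphy \cite{EM} for a single handle, viewed as a cobordism between manifolds with boundary. It appears in this form in \cite[proof of Theorem A]{BM}.

\begin{theorem}\label{EM}
For $h\geq2$ there is a Pfaffian form $\lambda_{j}$ near $Q_{j}$ with $d\lambda_{j}^{h}>0$ whose Liouville field is a positive multiple of $Z_{0}$ near $\partial Q_{j}$.
\end{theorem}

As in \cite{BM}, we complete it by a function which does not decrease along the Liouville field.

\begin{corollary}\label{model}
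For $h\geq1$ and $0<j<2h$ there are a Pfaffian form $\lambda_{j}$ and a function $\psi_{j}$ near $Q_{j}$ such that
\[
d\lambda_{j}^{h}>0,\qquad d\psi_{j}\wedge\lambda_{j}\wedge d\lambda_{j}^{h-1}\geq0 .
\]
Near $\partial Q_{j}$ the second inequality is strict and $\psi_{j}=q_{j}$.
\end{corollary}

\begin{proof}
We have $h\,d\psi\wedge\lambda\wedge d\lambda^{h-1}=d\psi(Z)\,d\lambda^{h}$, so the second inequality means $d\psi_{j}(Z)\geq0$. For $h=1$ take $\lambda_{1}=-2y\,dx-x\,dy$, whose Liouville field is $-x\partial_{x}+2y\partial_{y}$, and $\psi_{1}=q_{1}$.

For $h\geq2$ take $\lambda_{j}$ from Theorem \ref{EM}. Choose $\delta'<\delta$ such that $Z$ is a positive multiple of $Z_{0}$ wherever $|q_{j}|\geq\delta'$ or $|x||y|\geq\delta'$. Let $\chi$ be a non-decreasing function which vanishes on $[-\delta',\delta']$ and is the identity near $\pm\delta$. Let $\rho$ be a function of $|x||y|$ with values in $[0,1]$, equal to $0$ on $[0,\delta']$ and to $1$ near $\delta$. Since $d\rho(Z_{0})=0$, and $dq_{j}(Z_{0})>0$ away from $0$, the function $\psi_{j}=\rho\,q_{j}+(1-\rho)\,\chi(q_{j})$ has the required properties.
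\end{proof}

\section{Topological obstructions}

We write $L(f)$ for the Lefschetz number of a map $f$. The following lemma is the classical argument showing that an action spectrum has measure zero.

\begin{lemma}\label{sard}
Let $f$ be a diffeomorphism of a closed manifold preserving a contact form $\gamma$, and let $R_{s}$ be the Reeb flow. For almost every $s$ the map $R_{s}\circ f$ has no fixed point. In particular $L(f)=0$.
\end{lemma}

\begin{proof}
Suppose that $R_{s_{0}}\circ f$ fixes $p_{0}$, and choose coordinates near $p_{0}$ with $\gamma=dw+u\cdot dv$. As $R_{s_{0}}\circ f$ preserves $\gamma$ and $\partial_{w}$, it has the form $(u,v,w)\mapsto(U,V,w+S)$, where $U,V,S$ depend only on $(u,v)$ and $dS=u\cdot dv-U\cdot dV$. The function $F=S+u\cdot(V-v)$ satisfies
\[
dF=(u-U)\cdot dV+(V-v)\cdot du .
\]
If $(p,s)$ is close to $(p_{0},s_{0})$ and $R_{s}(f(p))=p$, then $U=u$, $V=v$ and $s_{0}-s=S=F$ at $p$. So $s_{0}-s$ is a critical value of $F$. Countably many such neighborhoods cover all the solutions $(p,s)$, and Sard's theorem concludes.
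\end{proof}

\begin{theorem}\label{obstruction}
A closed connected manifold with a \textup{C.P.} of type $(h,0)$ has a fibration over the circle, with connected fiber, whose monodromy $f$ satisfies $L(f^{m})=0$ for every $m$.
\end{theorem}

\begin{proof}
A C.P.\ $(\alpha,\eta)$ remains one when $\eta$ is replaced by a nearby closed form. By \cite{Ti} we may thus assume that $\eta$ defines a fibration with connected fiber. The first return map of $X_{\eta}$ is a monodromy which preserves the contact form induced by $\alpha$ on the fiber. Lemma \ref{sard} applies to its powers.
\end{proof}

\begin{example}\label{MA}
Let $M_{A}$ be the mapping torus of $A\in SL(2h+1,\Z)$ acting on $T^{2h+1}$. It is parallelizable, hence almost complex. Suppose that $1$ is not an eigenvalue of $A$. Then $b_{1}(M_{A})=1$, so all fibrations with connected fiber have the same infinite cyclic cover. Their monodromies have Lefschetz number $\det(I-A^{\pm1})\neq0$. Thus $M_{A}$ has no C.P.\ of type $(h,0)$. In the same way $M_{A}\times S^{2}$ has no C.P.\ of type $(h+1,0)$.
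\end{example}

\section{Existence theorems of C.P.'s of type $(h,0)$}

\begin{theorem}\label{main}
Let the circle act freely on a closed connected manifold $M$ of dimension $2h+2\geq4$, preserving a non-degenerate $2$-form $\omega$ and a non-singular closed Pfaffian form $\eta$. Then there is a Pfaffian form $\alpha$ such that $(\alpha,\eta)$ is a \textup{C.P.} of type $(h,0)$ and $d\alpha+\eta\wedge\alpha$ is homotopic to $\omega$.
\end{theorem}

By Example \ref{MA} the action cannot be dropped. Nor can it be allowed to have fixed points, as the rotations of $M_{A}\times S^{2}$ show.

The theorem will follow from a construction on the quotient manifold.

\begin{proposition}\label{key}
Let $B$ and $\eta$ be as in \S\ref{fol}. Every almost contact structure inducing the orientation of $B$ is homotopic to a structure $(a,\sigma)$ for which there are a Pfaffian form $\lambda$ on $B$ and disjoint tubes $U_{1},\dots,U_{n}$ such that:
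\begin{enumerate}
\item $(a,\sigma)=(\eta,d\lambda)$ near $B_{0}=B-\bigcup_{i}\operatorname{int}U_{i}$;
\item in each $U_{i}$, the forms $a$ and $\sigma$ are stationary and $\lambda$ is pulled back from the ball $D$.
\end{enumerate}
\end{proposition}

We first prepare the form $a$ and an auxiliary function.

\subsection{Two lemmas}

\begin{lemma}\label{formal}
Every non-singular Pfaffian form $a_{0}$ on $B$ is homotopic, through non-singular forms, to a form which is stationary in finitely many disjoint tubes and equals $\eta$ near the complement of their interiors.
\end{lemma}

\begin{proof}
In a tube, the coframe $(dz,dt)$ identifies non-singular forms equal to $dt$ near the boundary with maps to $\R^{2h+1}-\{0\}\simeq S^{2h}$ which are constant near the boundary. By an \textit{insertion of degree $d$} we mean the replacement of $dt$ by such a map which is independent of $t$ and has degree $d$ on $D/\partial D$. Rescaling $z$ shrinks an insertion towards the core without changing its homotopy class. Hence, by general position, successive insertions can be made in disjoint tubes.

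An insertion of degree $d$ changes the primary difference class with $a_{0}$, which lies in $H^{2h}(B,\Z)\cong H_{1}(B,\Z)$, by $\pm d$ times the class of the core. By Lemma \ref{trans}, finitely many insertions turn $\eta$ into a form $a_{1}$ homotopic to $a_{0}$ over the $2h$-skeleton. Then $a_{0}$ is homotopic to a form obtained from $a_{1}$ by a change inside one small ball, which may be placed anywhere. This change is given by an element of $\pi_{2h+1}(S^{2h})$, a cyclic group generated by the (suspended) Hopf map. It is therefore enough to realize this generator and its inverse by insertions inside a further tube $D\times\R/\ell\Z$ in which $a_{1}=dt$.

In the first complex line of $\R^{2h}=\mathbb{C}^{h}$ consider the curves
\[
z(t)=\epsilon\,e^{\pm\pi it/\ell}\quad(t\in\R/2\ell\Z),\qquad\quad z(t)=3\epsilon\quad(t\in\R/\ell\Z).
\]
They are the cores of thin tubes with coordinates $(z-z(t),t)$. Make insertions of degrees $1$ and $-2$ in them. The coframes $(dz-s\dot z(t)\,dt,\,dt)$, $0\leq s\leq1$, show that up to homotopy we may read these insertions in the coframe $(dz,dt)$. The resulting map $D\times\R/\ell\Z\rightarrow S^{2h}$ has degree $0$ on each slice, so it is homotopic relative to the boundary to a map which is constant outside a ball.

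If $h=1$, its Hopf invariant is the linking number of the preimages of two regular values, the tube being standardly embedded in $S^{3}$. For standard choices of the insertions, each preimage consists of a translate of the first curve and two translates of the second. The latter contribute nothing. The first curve is a closed braid with two strands and one crossing, so it links its translate $\pm1$ times, according to the chosen sign. If $h>1$, we take as insertions the suspensions of those for $h=1$, and obtain the suspensions of these two classes.
\end{proof}

\begin{lemma}\label{morse}
Let finitely many disjoint tubes be given. There is a leafwise Morse function $\phi$ on $B$ such that each critical circle is the core of a tube of one of two kinds:
\begin{enumerate}
\item an \emph{extremal tube}, where $\phi=c\pm|z|^{2}$ with $c$ constant;
\item a \emph{saddle tube}, where $\phi=c(t)+q_{j}(z)$ with $0<j<2h$, and the coordinates $z$ are positively oriented.
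\end{enumerate}
Moreover the given tubes become extremal after reducing their radii.
\end{lemma}

\begin{proof}
Take $\phi$ from Theorem \ref{FW}. After composing it with a small leaf-preserving diffeomorphism, its critical circles miss the given cores. Each of these cores then has a thin tube, with new coordinates, in which $\phi=c(t)+z_{1}$. Replace $z_{1}$ by a Morse function on $D$ which agrees with it near $\partial D$ and has a local maximum at $0$. The given cores are now circles of leafwise maxima.

Consider a critical circle of index $j$ with $0<j<2h$. By the Morse lemma with parameters, $\phi=c(t)-|x|^{2}+|y|^{2}$ near the zero section of the sum of its negative and positive bundles. This sum is orientable. If both summands are orientable, we obtain a saddle tube. Otherwise the neighborhood is the mapping torus of the involution $\iota$ which changes the signs of $x_{1}$ and $y_{1}$. In that case replace $q_{j}$ by $q_{j}+2\chi(|z|)x_{1}^{2}$, where $\chi$ is a cut-off function equal to $1$ near $0$. The only critical point of this $\iota$-invariant function on the fixed set of $\iota$ is the origin. It is non-degenerate, and $\iota$ acts trivially on its negative space. The other critical points form a compact set on which $\iota$ acts freely, so a small invariant perturbation makes them non-degenerate. They give critical circles which run twice along the old one, and near which $\phi-c(t)$ does not depend on $t$. Thus all the new critical circles have orientable negative bundles.

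Finally consider a circle of maxima and any tube around it, using the given tube if there is one. With $r=|z|$ we have $\partial_{r}\phi<0$ for small $r>0$. Let $\chi(r)$ be a non-increasing cut-off function supported in this range and equal to $1$ near $0$. For a large constant $c$, the function $(1-\chi)\phi+\chi\,(c-r^{2})$ still has negative radial derivative, and it has the required form near the core. Minima are treated likewise.
\end{proof}

\subsection{Construction on the base}

\begin{proof}[Proof of Proposition \ref{key}]
Let $(a,\sigma)$ be the given structure.

\smallskip
\noindent\textit{First step: normalization of $(a,\sigma)$.}
Deform $a$ as in Lemma \ref{formal}, carrying $\sigma$ along, and apply Lemma \ref{morse} to the tubes so obtained. We take the extremal and saddle tubes pairwise disjoint. After rescaling $z$, each extremal tube is $\{r\leq5\}$, where $r=|z|$, and $\phi$ depends only on $r$ there. After shrinking the insertions, $a=\eta$ near the compact manifold $B'$ obtained from $B$ by removing the part $\{r<1\}$ of every extremal tube.

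Let $A$ be the union of the sets $Q_{j}\times\R/\ell\Z$ in the saddle tubes, with $\delta$ small. The space of linear symplectic forms inducing a given orientation of $\R^{2h}$ is homotopy equivalent to $SO(2h)/U(h)$, which is connected and simply connected. Tubes have the homotopy type of a circle. So after a homotopy we may assume that $\sigma$ is stationary in the extremal tubes and that $\sigma=d\lambda_{j}$ near $A$, with $\lambda_{j}$ from Corollary \ref{model}.

\smallskip
\noindent\textit{Second step: contact forms on the levels.}
Near $B'-\operatorname{int}A$, the levels of $\phi$ in the leaves of $\F$ form a foliation $\G$ of dimension $2h-1$ and codimension $2$. Choose a Pfaffian form $b$ there such that
\[
d\phi\wedge b\wedge\sigma^{h-1}>0\quad\text{on }\F .
\]
This condition is convex in $b$ and can be satisfied at each point. Hence we may take $b=\lambda_{j}$ near $\partial A$, and $b$ stationary in the extremal tubes. Then $(b,\sigma)$ is an almost contact structure along $\G$ which is contact near $\partial A$. In an extremal tube the leaves of $\G$ are spheres $S^{2h-1}$ parametrized by $(r,t)$, and the structure does not depend on $t$. By a stationary homotopy we make it independent of $r$ as well for $1\leq r\leq4$.

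Form a closed manifold $\widehat B$ by replacing the part $\{r\leq4\}$ of each extremal tube by $S^{2h-1}\times D^{2}$. Define $\kappa:B'\rightarrow\widehat B$ as the identity outside these parts, and inside them by
\[
\kappa(z,t)=\bigl(z/r,\ \rho(r)\,e^{2\pi it/\ell}\bigr).
\]
Here $\rho$ is non-decreasing, vanishes for $r\leq3$ and equals $r-3$ near $r=4$, where the formula defines the gluing. The spheres $S^{2h-1}\times\{\mathrm{pt}\}$ extend $\G$ to a foliation $\widehat\G$ of a neighborhood $V$ of $\widehat B-\operatorname{int}A$. The map $\kappa$ sends leaves diffeomorphically to leaves, and our structure is the pull-back of an almost contact structure along $\widehat\G$.

We deform the latter to a leafwise contact structure, relative to a neighborhood of $A\cap V$. If $h=1$ it is already contact. If $h\geq2$ we must first create an overtwisted basis. From any point outside $Q_{j}$ one can move inside a level of $q_{j}$, increasing $|x||y|$, until one leaves the saddle tube, and this path avoids $Q_{j}$. So every leaf of $\widehat\G|_{\widehat B-A}$ meets the complement of the open saddle tubes, which is a compact subset of $\widehat B-A$. Therefore finitely many small transverse $2$-discs in $\widehat B-A$ meet all these leaves in their interiors. Since $2h+1\geq5$, the discs can be taken disjoint. Thicken them along the leaves to disjoint sets $D^{2}\times\Delta$. These are contractible, so a homotopy supported near them makes the structure equal to that of an overtwisted ball on each $\{\mathrm{pt}\}\times\Delta$. Now Theorem \ref{BEM}(b) applies.

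Pull the result back by $\kappa$ and extend it from $T\G$ to $TB$. We obtain a Pfaffian form $\beta$ on $B'$ which equals $\lambda_{j}$ near $A$, is pulled back from $S^{2h-1}$ for $1\leq r\leq5/2$, and satisfies
\begin{equation}\label{pos}
d\phi\wedge\beta\wedge d\beta^{h-1}>0\quad\text{on }\F,\text{ over }B'-\operatorname{int}A .
\end{equation}

\smallskip
\noindent\textit{Third step: the form $\lambda$.}
Let $\psi$ be equal to $c(t)+\psi_{j}$ on $A$ and to $\phi$ elsewhere. For a constant $K\geq0$ set $\lambda=e^{K\psi}\beta$. Then
\begin{equation}\label{power}
e^{-hK\psi}\,d\lambda^{h}=(d\beta+K\,d\psi\wedge\beta)^{h}=d\beta^{h}+hK\,d\psi\wedge\beta\wedge d\beta^{h-1}.
\end{equation}
Over $A$ this form is positive on $\F$ for every $K\geq0$, by Corollary \ref{model}. Over the compact set $B'-\operatorname{int}A$ it is positive for large $K$, by \eqref{pos}. Fix such a $K$. Then $\eta\wedge d\lambda^{h}>0$ on $B'$, and for $1\leq r\leq5/2$ the form $\lambda$ involves only the variable $z$.

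\smallskip
\noindent\textit{Last step: the homotopy class.}
Two $2$-forms on $T\F$ with the same restriction to $T\G$ differ by a form $d\phi\wedge b'$, and
\[
(\sigma+d\phi\wedge b')^{h}=\sigma^{h}+h\,d\phi\wedge b'\wedge\sigma^{h-1}.
\]
So a form of rank $2h-2$ on $T\G$ has a non-empty convex set of extensions to $T\F$ with positive top power. Consequently the homotopies of the second step lift to a homotopy of non-degenerate forms on $T\F$ over $B'$. It starts at $\sigma$, is constant near $A$, is stationary for $r\leq5/2$, and ends at a form which agrees with $d\beta$ on $T\G$.

The segment from this last form to $d\beta+K\,d\psi\wedge\beta$ consists of non-degenerate forms on $T\F$. This follows from the same convexity outside $A$, and from \eqref{power} on $A$. Multiplication by positive functions then leads to $d\lambda$. The whole homotopy from $\sigma$ to $d\lambda$ is stationary for $r\leq5/2$. Cut it off by a function of $r$ which is $0$ near $r=1$ and $1$ for $r\geq3/2$; it then extends to $B$.

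Let the $U_{i}$ be the parts $\{r\leq2\}$ of the extremal tubes. Multiplying $\lambda$ by the same cut-off function extends it to $B$, and both assertions hold.
\end{proof}

\subsection{Construction of the pair}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ generate the action, and let $\pi:M\rightarrow B=M/S^{1}$ be the projection. Since $\eta$ is closed and invariant, $\eta(X)$ is constant. If this constant is not zero, Lemma \ref{easy} gives the result. So assume that $\eta$ comes from $B$.

For a connection form $\theta$ we have $\omega=\sigma+a\wedge\theta$, where $(a,\sigma)$ is an almost contact structure on $B$; we use it to orient $B$. Deforming $(a,\sigma)$ or $\theta$ changes $\omega$ by a homotopy. We may therefore suppose that $(a,\sigma)$ is as in Proposition \ref{key}. The bundle is trivial near each $U_{i}$, so we may also suppose that $\theta=d\vartheta$ there, where $\vartheta$ is a fiber coordinate. The curvature $\Omega=d\theta$ then vanishes near the $U_{i}$. After multiplying $\lambda$ and $\sigma$ by a large constant, we have $a\wedge(\sigma+s\Omega)^{h}>0$ on $B$ for $0\leq s\leq1$. Hence the forms
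\[
\omega_{s}=\sigma+s\,\Omega+a\wedge(\theta+s\lambda),\qquad 0\leq s\leq1,
\]
are non-degenerate.

Near $\pi^{-1}(B_{0})$ set $\alpha=\theta+\lambda$. The form $d\alpha=\Omega+d\lambda$ comes from a manifold of dimension $2h+1$, so $d\alpha^{h+1}=0$. Moreover
\[
\alpha\wedge d\alpha^{h}\wedge\eta=\theta\wedge(\Omega+d\lambda)^{h}\wedge\eta\neq0,\qquad d\alpha+\eta\wedge\alpha=\omega_{1}.
\]

It remains to extend $\alpha$ over each $\pi^{-1}(U_{i})=D\times\R/\ell_{i}\Z\times S^{1}$. On this piece we use the circle action by \textit{translation of $t$}. It is free, it preserves $\omega_{1}$ and $\eta=dt$, and $\eta$ is non-zero on its orbits. Near the boundary, $\alpha=d\vartheta+\lambda$ is pulled back from the quotient $D\times S^{1}$. Lemma \ref{easy} extends $\alpha$ and provides a homotopy from $\omega_{1}$ to $d\alpha+\eta\wedge\alpha$ which is constant near the boundary.
\end{proof}

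The circle may be replaced by any closed contact manifold.

\begin{theorem}\label{fibres}
Let $B$ be a closed connected almost contact manifold of dimension at least $3$, with a non-singular closed Pfaffian form $\eta$. Let $M^{2h+2}\rightarrow B$ be a bundle with closed fiber $N$, whose structure group is a connected Lie group preserving a contact form $\gamma$ on $N$. Then $M$ has a \textup{C.P.} $(\alpha,\eta)$ of type $(h,0)$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{key} to $B$. Since the group is connected, there is a connection which is trivial near the $U_{i}$. Let $\theta$ be the Pfaffian form which equals $\gamma$ on the fibers and vanishes on the horizontal spaces. Parallel transport preserves $\gamma$, so the vertical and horizontal spaces are orthogonal for $d\theta$.

Over $B_{0}$ set $\alpha=\theta+\lambda$, with $\lambda$ and $\sigma$ multiplied by a large constant. Then $d\alpha$ is the direct sum of $d\gamma$ and of a horizontal form which is non-degenerate on the horizontal part of $\ker\eta$. Its kernel is spanned by the Reeb field of $\gamma$ and by a horizontal vector on which $\eta\neq0$. As $\alpha\wedge\eta$ is non-zero on this plane, $(\alpha,\eta)$ is a C.P.\ over $B_{0}$. On $U_{i}\times N$ the form $\sigma+d\gamma+a\wedge(\gamma+\lambda)$ is non-degenerate and invariant under translation of $t$, and it equals $d\alpha+\eta\wedge\alpha$ near the boundary. Lemma \ref{easy} again extends $\alpha$.
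\end{proof}

\section{C.P.'s on torus bundles and nilmanifolds}

\subsection{Principal torus bundles}

A principal $T^{r}$-bundle over $B$, with connection forms $\theta^{1},\dots,\theta^{r}$, has $r$ \textit{real Chern classes} $[d\theta^{i}]\in H^{2}(B,\R)$.

\begin{theorem}\label{torus}
Let $M^{2h+2}\rightarrow B$ be a principal $T^{r}$-bundle, $r\geq1$, over a closed connected stably almost complex manifold. Every invariant non-singular closed Pfaffian form $\eta$ on $M$ belongs to a \textup{C.P.} $(\alpha,\eta)$ of type $(h,0)$. Such a form $\eta$ exists if and only if the real Chern classes are linearly dependent or $B$ fibers over the circle.
\end{theorem}

\begin{proof}
The bundle $TM/T^{r}\cong TB\oplus\R^{r}$ is stably complex, and its rank is even and greater than $\dim B$. So it has a complex structure, and $M$ has an invariant non-degenerate $2$-form. Apply Theorem \ref{main} to any circle in $T^{r}$.

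The invariant closed Pfaffian forms are the forms $\sum g_{i}\theta^{i}+\gamma$, where the $g_{i}$ are constants and $\gamma$ is a form on $B$ with $d\gamma=-\sum g_{i}\,d\theta^{i}$. Those with $(g_{i})\neq0$ are non-singular, and they exist exactly when the Chern classes are dependent. A non-singular one with $(g_{i})=0$ exists exactly when $B$ fibers over the circle \cite{Ti}.
\end{proof}

For $T^{2}$-bundles over orientable surfaces, the case of \cite{BH}, all these conditions hold automatically. In high dimensions we obtain a criterion in terms of $M$ alone.

\begin{corollary}
In Theorem \ref{torus}, suppose that $\dim B\geq6$ and that the Whitehead group of $\pi_{1}(B)$ is zero. Then $M$ has a \textup{C.P.} of type $(h,0)$ if and only if $M$ fibers over the circle.
\end{corollary}

\begin{proof}
The condition is necessary by Theorem \ref{obstruction}. Conversely, consider a fibration with connected fiber. If its class in $H^{1}(M,\R)$ is non-zero on the tori, an invariant representative is non-singular and Theorem \ref{torus} applies.

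Otherwise the infinite cyclic cover $\overline M$, which has the homotopy type of a finite complex, is a principal $T^{r}$-bundle over an infinite cyclic cover $\overline B$ of $B$. Up to homotopy, $\overline B$ fibers over $(\mathbb{C}P^{\infty})^{r}$ with fiber $\overline M$, so it has finite skeleta. Being finite-dimensional, it is finitely dominated \cite{Wa}. By \cite{Fa} and \cite{Si}, a closed manifold of dimension at least $6$ with a finitely dominated infinite cyclic cover fibers over the circle if an obstruction in its Whitehead group vanishes. Hence $B$ fibers, and Theorem \ref{torus} applies again.
\end{proof}

The mapping tori of bundle automorphisms in \cite[\S7]{BH} have finite order monodromy. Up to isotopy, no such restriction is needed.

\begin{corollary}
Let $Y$ be a principal circle bundle over a closed connected manifold $F^{2h}$. Let $f$ be an automorphism of $Y$ covering a diffeomorphism $g$ of $F$ which preserves a homotopy class of almost complex structures. Then $f$ is isotopic to a diffeomorphism preserving a contact form.
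\end{corollary}

\begin{proof}
The mapping torus of $f$ is a principal circle bundle over that of $g$, which is almost contact. Apply Theorem \ref{torus} with $\eta=dt$, and take the first return map of $X_{\eta}$.
\end{proof}

\subsection{Nilmanifolds and linear mapping tori}

\begin{corollary}
Let $M$ be a closed nilmanifold of dimension $2h+2\geq4$. Every non-zero class in $H^{1}(M,\R)$ is the class of $\eta$ for some \textup{C.P.} $(\alpha,\eta)$ of type $(h,0)$.
\end{corollary}

\begin{proof}
Write $M=\Gamma\backslash G$ with $G$ simply connected and nilpotent. The lattice $\Gamma$ meets the center of $G$ in a lattice, which gives a free circle action preserving all left invariant forms. Among these are a non-degenerate $2$-form and, by \cite{No}, a representative of the given class. Theorem \ref{main} applies.
\end{proof}

\begin{remark}
The pairs of \cite[\S6]{BH} are left invariant. For such a pair the center of the Lie algebra lies in $\ker d\alpha$, so it has dimension at most $2$. The corollary has no restriction of this kind.
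\end{remark}

\begin{corollary}
For $A\in SL(2h+1,\Z)$, the mapping torus $M_{A}$ has a \textup{C.P.} of type $(h,0)$ if and only if $1$ is an eigenvalue of $A$.
\end{corollary}

\begin{proof}
Necessity is Example \ref{MA}. If $1$ is an eigenvalue, $A$ fixes a primitive integral vector. Translation along it makes $M_{A}$ a principal circle bundle over the mapping torus of an element of $SL(2h,\Z)$. This base is parallelizable and fibers over the circle, so Theorem \ref{torus} applies.
\end{proof}

\section{Invariant C.P.'s on principal torus bundles $(M^{2h+2},B^{2h},T^{2})$}

Let $\pi:M\rightarrow B$ be a principal $T^{2}$-bundle over a closed connected manifold of dimension $2h$, and let $X_{1}$, $X_{2}$ be a basis of fundamental fields. As in \cite{BH}, the \textit{singular set} of an invariant pair is the zero set of $(\alpha\wedge\eta)(X_{1},X_{2})$. We call $\Sigma\subset B$ a \textit{dividing set} if $\Sigma=u^{-1}(0)$ for a contact form $\beta+u\,dw$ on $B\times\R$, with $\beta$ and $u$ defined on $B$.

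\begin{theorem}\label{invariant}
For invariant \textup{C.P.}'s of type $(h,0)$ on $M$ the following holds.
\begin{enumerate}
\item There is one whose singular set is not all of $M$ if and only if $B$ is stably almost complex and the real Chern classes are linearly dependent. In that case $\pi^{-1}(\Sigma)$ is the singular set of such a pair for every dividing set $\Sigma$.
\item There is one with empty singular set if and only if the real Chern classes span a line which contains the class of a symplectic form.
\item If there is one with singular set $M$, then $B$ has a fibration over the circle, with connected fiber, whose monodromy $g$ satisfies $L(g^{m})=0$ for every $m$.
\end{enumerate}
\end{theorem}

For $h=1$, parts (1) and (2) are the last two theorems of \cite{BH}. In general they combine the argument given there with known facts on invariant contact forms (cf.\ \cite{DG}, \cite{BCHH}).

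\begin{proof}
\textit{First case: $\eta$ does not vanish on the fibers.}
This happens whenever the singular set is not $M$. Choose the basis so that $\eta(X_{1})=0$ and $\eta(X_{2})=1$, and complete $\eta$ to a connection $(\theta,\eta)$. With $\Omega=d\theta$, the Chern classes span $\R[\Omega]$. Conversely such forms $\theta$, $\eta$ exist when the Chern classes are dependent. An invariant Pfaffian form can be written $\alpha=\beta+u\,\theta+v\,\eta$ with $\beta,u,v$ on $B$, and its singular set is $\{u=0\}$. The condition $\alpha\wedge d\alpha^{h}\wedge\eta\neq0$ reads
\begin{equation}\label{inv}
u\,\tau^{h}+h\,\beta\wedge du\wedge\tau^{h-1}\neq0,\qquad\text{where }\tau=d\beta+u\,\Omega .
\end{equation}
In particular $u$ is not identically zero. If $v=0$, then $i(X_{2})d\alpha=0$, so that $d\alpha^{h+1}=0$ holds automatically.

If $(\alpha,\eta)$ is an invariant C.P., then $d\alpha+\eta\wedge\alpha$ makes $TB\oplus\R^{2}$ a symplectic bundle, so $B$ is stably almost complex. Conversely, if $B$ is stably almost complex, then $B\times\R$ has a contact structure by Theorem \ref{BEM}(a). By \cite{BCHH}, $B\times\{0\}$ is isotopic to a hypersurface transverse to a contact vector field, so dividing sets exist. The contact condition for $\beta+u\,dw$ is \eqref{inv} with $\Omega=0$, and it is homogeneous of degree $h$ in $\beta$. Hence $C\beta+u\,\theta$ satisfies \eqref{inv} for a large constant $C$. This proves (1).

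Where $u\neq0$, the left side of \eqref{inv} equals $u^{h+1}(d(\beta/u)+\Omega)^{h}$. So there is a solution with $u$ nowhere zero exactly when $[\Omega]$ contains a symplectic form. This proves (2).

\smallskip
\noindent\textit{Second case: $\eta$ comes from $B$.}
By the first case, this is the situation of (3). Perturb $\eta$ on $B$ so that it defines a fibration with connected fiber $N$. The first return map of $X_{\eta}$ on $Y=\pi^{-1}(N)$ is equivariant and preserves the contact form $\alpha|_{Y}$. It therefore covers a monodromy $g$ of $N$ which preserves
\[
\mu=\alpha(X_{1})+i\,\alpha(X_{2}):N\rightarrow\mathbb{C}.
\]
If $X\neq0$ is a fundamental field and $\alpha(X)=0$ at a point of $Y$, then $d(\alpha(X))=-i(X)d\alpha$ is non-zero on $TY$ at that point. Hence $0$ is a regular value of $\mu$, and $\arg\mu$ is a submersion outside $N_{0}=\mu^{-1}(0)$. By contact reduction \cite[\S7.7]{Ge}, $\alpha$ induces a contact form on $N_{0}$, and $g$ preserves it.

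Identify a neighborhood of $N_{0}$ with $N_{0}\times D^{2}$ so that $\mu$ is the projection. Let $W$ be the sum of the Reeb field of $N_{0}$ and the rotation field of $D^{2}$, and extend it to $N$ with $d\arg\mu(W)=1$ outside $N_{0}$. Denote its flow by $W_{s}$. The map $W_{s}\circ g^{m}$ has no fixed point outside $N_{0}$ if $s\notin2\pi\Z$. By Lemma \ref{sard} it has none on $N_{0}$ for almost every $s$. Thus $L(g^{m})=0$.
\end{proof}

\begin{remark}
Let $A\in SL(3,\Z)$ have no eigenvalue $1$. Two Hopf fibrations make $M=M_{A}\times S^{3}\times S^{3}$ a principal $T^{2}$-bundle over $B=M_{A}\times S^{2}\times S^{2}$ with independent Chern classes. Every fibration of $B$ over the circle with connected fiber has Lefschetz number $4\det(I-A^{\pm1})\neq0$. By Theorem \ref{invariant}, $M$ has no invariant C.P.\ of type $(4,0)$, although it has a C.P.\ of this type by Theorem \ref{torus}.
\end{remark}

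\end{document}
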